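\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Imm}{Im}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Fun}{(\mathcal{M},\mathcal{G})}
\newcommand{\LL}{\mathcal{L}_2(\mathcal{M},\mathcal{G})}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

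\begin{document}

\title[The embedding theorem for $n$-abelian categories]
{A short proof of the embedding theorem for $n$-abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{18E10, 18E20}
\keywords{$n$-abelian category, embedding theorem, absolutely pure functor,
mapping cone}

\begin{abstract}
We give a short proof of the theorem of Ebrahimi and Nasr-Isfahani that the
Yoneda functor embeds a small $n$-abelian category $\cM$ in the abelian
category $\LL$ of absolutely pure functors, preserving and reflecting left and
right $n$-exact sequences. Preservation and reflection both come from one
induction on mapping cones, carried out in $\cM$ directly from the axioms. The
argument shows that every faithful additive functor from an $n$-abelian
category to an abelian category reflects left and right $n$-exact sequences.
\end{abstract}

\maketitle

\section{Introduction}

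Iyama's higher Auslander--Reiten theory \cite{I} takes place in $n$-cluster
tilting subcategories, where sequences with $n$ middle terms play the role of
short exact sequences. Jasso \cite{J} described the intrinsic structure of these
subcategories by the axioms of an $n$-abelian category. For $n=1$ the axioms
define abelian categories.

The Freyd--Mitchell theorem \cite{Fr,Mi} realizes a small abelian category as a
full exact subcategory of a module category. Its proof begins with the Yoneda
embedding into the category of left exact functors, which is abelian by work of
Gabriel \cite{G}. Ebrahimi and Nasr-Isfahani \cite{EN1} extended this embedding
to a small $n$-abelian category $\cM$, following Freyd's construction. Write
$\Fun$ for the category of covariant additive functors from $\cM$ to abelian
groups. Such a functor is \emph{mono} if it takes monomorphisms to injective
maps. A mono functor $M$ is \emph{absolutely pure} if $N/M$ is mono for every
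embedding of $M$ in a mono functor $N$. The absolutely pure functors form a full
subcategory $\LL$ of $\Fun$. The following two theorems are the results of
\cite{EN1} that we reprove, the second being the main one.

\begin{theoremA}[See Theorem \ref{thm:A}]
A mono functor $M$ is absolutely pure if and only if
$0\to M(X^0)\to M(X^1)\to M(X^2)$ is exact for every left $n$-exact sequence
$X^0\to\cdots\to X^{n+1}$.
\end{theoremA}

\begin{theoremB}[See Proposition \ref{prop:abelian} and Theorem \ref{thm:B}]
The category $\LL$ is abelian, and $X\mapsto H^X=\cM(X,-)$ is a fully faithful
contravariant functor $\cM\to\LL$. It preserves and reflects left $n$-exact,
right $n$-exact and $n$-exact sequences.
\end{theoremB}

The difficulty in Theorem B is to compare exactness in the ambient category with
$n$-kernels and $n$-cokernels in $\cM$. In \cite{EN1} this is done with a
two-dimensional diagram of iterated $n$-pullbacks, which goes back to
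\cite[Proposition 3.13]{J}. Later work offers a second route: one shows that
$\Ext^1,\dots,\Ext^{n-1}$ vanish between objects of $\cM$ in the ambient
category, and then shifts dimensions. Ebrahimi \cite[Section 3]{E} takes this
route for $n$-exact categories, obtaining the vanishing from minimal injective
coresolutions of representable functors. The vanishing is also part of the
theorem of Kvamme \cite{K} and of Ebrahimi and Nasr-Isfahani \cite{EN2} that
$\cM$ is $n$-cluster tilting in the quotient of the finitely presented functors
by the effaceable ones. These papers contain results beyond Theorem B, which we
do not reprove.

In this paper we make the comparison before constructing any ambient category.

\begin{theoremC}[See Theorem \ref{thm:C}]
Let $F$ be an additive functor from an $n$-abelian category to an abelian
category.
\begin{itemize}
\item[(i)] If $F$ is $n$-exact, then it preserves left and right $n$-exact
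sequences.
\item[(ii)] If $F$ is faithful, then it reflects left and right $n$-exact
sequences.
\end{itemize}
\end{theoremC}

Part (i) is \cite[Proposition 3.2]{EN1}. Part (ii) is classical for $n=1$
\cite[3.21]{Fr}; we have not seen it stated for $n>1$. It reduces the reflection
statement of Theorem B to the faithfulness of the Yoneda functor.

The idea is to call a complex $X\xrightarrow{f}Y\xrightarrow{g}Z$
\emph{formally exact} if $ga=0$ and $bf=0$ imply $ba=0$. In an abelian category
this is a standard criterion for exactness \cite[2.21]{Fr}. It makes sense in
any additive category, it is self-dual, and faithful functors reflect it. In
$\cM$, a formally exact complex that starts with a monomorphism receives a chain
map from an $n$-exact sequence. The cone is again formally exact and, up to
contractible summands, starts one degree later. This gives an induction
(Proposition \ref{prop:key}) which proves both parts of Theorem C. It requires
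no $n$-pullback diagrams, $\Ext$ groups, injective coresolutions or effaceable
functors, and we never need to describe kernels or cokernels in $\LL$.

Comparison maps and their cones are basic tools of \cite{J}, and the arguments
with mono functors in Proposition \ref{prop:abelian} and Theorem \ref{thm:A} are
variants of those in \cite[Chapter 7]{Fr} and \cite{EN1}. Related higher forms of
the axiom that monomorphisms are kernels were obtained by Gulisz
\cite[Section 6]{Gu} by means of finitely presented functors. Apart from
textbook homological algebra, the proofs of Theorems A, B and C quote a single
result, Freyd's form of Gabriel localization (Theorem \ref{thm:Freyd}). It
concerns arbitrary Grothendieck categories and is quoted in \cite{EN1} as well.

Section 2 contains the definitions and the induction. In Section 3 we deduce
Theorem C and check that $\LL$ is abelian. Theorems A and B are proved in
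Section 4, and Section 5 records two consequences.

\subsection{Notation}
We fix an integer $n\geq1$ and an $n$-abelian category $\cM$, which is assumed
to be small from Subsection \ref{sub:mono} on. The category of abelian groups is
$\cG$. All functors are additive, and covariant unless we say otherwise.
Complexes have differentials $d^k\colon X^k\to X^{k+1}$, and finite complexes
are extended by zeros.

\section{$n$-abelian categories}

In this section we recall the axioms, introduce formal exactness and prove the
proposition on which the paper rests.

\subsection{The axioms}
A complex $X^0\xrightarrow{d^0}\cdots\xrightarrow{d^n}X^{n+1}$ in an additive
category is \emph{left $n$-exact} if
\[
0\to\Hom(A,X^0)\to\Hom(A,X^1)\to\cdots\to\Hom(A,X^{n+1})
\]
is exact for every object $A$. We then call $(d^0,\dots,d^{n-1})$ an
\emph{$n$-kernel} of $d^n$. The complex is \emph{right $n$-exact} if
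\[
0\to\Hom(X^{n+1},B)\to\Hom(X^n,B)\to\cdots\to\Hom(X^0,B)
\]
is exact for every object $B$. We then call $(d^1,\dots,d^n)$ an
\emph{$n$-cokernel} of $d^0$. A complex with both properties is
\emph{$n$-exact}.

\begin{definition}[{\cite[Definition 3.1]{J}}]
An additive category is \emph{$n$-abelian} if
\begin{itemize}
\item[(A0)] idempotents split;
\item[(A1)] all $n$-kernels and $n$-cokernels exist;
\item[(A2)] a monomorphism followed by any of its $n$-cokernels is $n$-exact;
\item[(A3)] an epimorphism preceded by any of its $n$-kernels is $n$-exact.
\end{itemize}
\end{definition}

Thus $\cM^{\op}$ is also $n$-abelian, and every monomorphism of $\cM$ is the
first morphism of an $n$-exact sequence. The next lemma is a weak form of
\cite[Theorem 3.8]{J}, and it has a direct proof.

\begin{lemma}\label{lem:square}
Given a monomorphism $m\colon X\to Y$ and a morphism $f\colon X\to Z$ in $\cM$,
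there are a monomorphism $m'$ and a morphism $g$ with $m'f=gm$. Dually, given an
epimorphism $p\colon Y\to X$ and a morphism $f\colon Z\to X$, there are an
epimorphism $e$ and a morphism $g$ with $fe=pg$.
\end{lemma}

\begin{proof}
The monomorphism $\sm{m\\f}\colon X\to Y\oplus Z$ begins an $n$-exact sequence.
Write its next morphism as $(g,\,-m')$, so that $m'f=gm$. If $m'z=0$, then
$\sm{0\\z}=\sm{m\\f}x$ for some $x$, by left $n$-exactness. From $mx=0$ we get
$x=0$, and so $z=0$.
\end{proof}

\subsection{Formal exactness}

\begin{definition}
Let $X$ be a complex in an additive category. A \emph{cycle} in degree $k$ is a
morphism $a\colon A\to X^k$ with $d^ka=0$. A \emph{cocycle} in degree $k$ is a
morphism $b\colon X^k\to B$ with $bd^{k-1}=0$. We say that $X$ is
\emph{formally exact} in degree $k$ if $ba=0$ for all such $a$ and $b$.
\end{definition}

\begin{lemma}\label{lem:formal}
The following statements hold.
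\begin{itemize}
\item[(i)] In an abelian category, formal exactness in a given degree is the
same as exactness in that degree.
\item[(ii)] Formal exactness in a given degree is reflected by faithful functors
and inherited by direct summands.
\item[(iii)] A left $n$-exact sequence is formally exact in degrees $\leq n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Both say that $\Ker d^k\to X^k\to\Coker d^{k-1}$ is zero.

(ii) A functor $F$ preserves cycles and cocycles, and $F(b)F(a)=0$ implies
$ba=0$ when $F$ is faithful. Cycles and cocycles of a direct summand extend by
zero to the whole complex, without changing their composite.

(iii) In these degrees every cycle factors through the preceding differential.
\end{proof}

\begin{proposition}\label{prop:key}
Let $F$ be a functor from $\cM$ to an abelian category such that $F(Y)$ is exact
in degrees $\leq n$ for every $n$-exact sequence $Y$. Let $0\leq r\leq n+1$, and
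let $X$ be a complex in $\cM$ which is zero in negative degrees. If $X$ is
formally exact in degrees $<r$, then $F(X)$ is exact in degrees $<r$.
\end{proposition}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $r\geq1$. The
identity of $X^0$ is a cocycle, so $d_X^0$ is a monomorphism. Hence it begins an
$n$-exact sequence
\[
Y\colon\quad X^0\xrightarrow{d_X^0}X^1\to Y^2\to\cdots\to Y^{n+1}.
\]
The identities in degrees $0$ and $1$ extend to a chain map
$\varphi\colon Y\to X$. Indeed, once $\varphi$ is defined up to degree
$k\geq1$, the morphism $d_X^k\varphi^k$ is a cocycle of $Y$, so it has the form
$\varphi^{k+1}d_Y^k$ by right $n$-exactness. Let $C$ be the cone of $\varphi$,
\[
C^k=Y^{k+1}\oplus X^k,\qquad
d_C^k=\begin{pmatrix}-d_Y^{k+1}&0\\ \varphi^{k+1}&d_X^k\end{pmatrix},
\]
and let $\iota\colon X\to C$ be the inclusion.

\emph{The cone is formally exact in each degree $k<r$.} Let
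$a=\sm{y\\x}\colon A\to C^k$ be a cycle and $b\colon C^k\to B$ a cocycle. Then
$y$ is a cycle of $Y$, and we can write
\[
ye=d_Y^kz\qquad\text{with $e$ an epimorphism.}
\]
For $k<n$ this holds with $e=1$ by left $n$-exactness. For $k=n$ it is Lemma
\ref{lem:square}, since $d_Y^n$ is an epimorphism. The cycle
$ae+d_C^{k-1}\sm{z\\0}$ has first component zero, so it equals $\iota x'$ for a
cycle $x'$ of $X$. As $b\iota$ is a cocycle of $X$, we obtain
$bae=(b\iota)x'=0$. Hence $ba=0$.

\emph{Up to contractible summands, the cone starts in degree $1$.} For $k=0,1$,
change coordinates in $C^k$ by the automorphism $\sm{1&-d_Y^k\\0&1}$. Since
$\varphi^0$ and $\varphi^1$ are identities, $C$ becomes
\[
0\to X^0\xrightarrow{\sm{0\\1}}X^1\oplus X^0
\xrightarrow{\sm{0&0\\1&0}}Y^2\oplus X^1
\xrightarrow{\sm{-d_Y^2&0\\ \varphi^2&0}}C^2\to C^3\to\cdots.
\]
This is the direct sum of $X^0\xrightarrow{1}X^0$, $X^1\xrightarrow{1}X^1$ and a
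complex
\[
D\colon\quad 0\to Y^2\to C^2\to C^3\to\cdots
\]
with $Y^2$ in degree $1$.

Being a summand of $C$, the complex $D$ is formally exact in degrees $<r$. After
lowering its degrees by one we can apply the case $r-1$ to it. Thus $F(D)$, and
with it $F(C)$, is exact in degrees $<r$. Now $F(C)$ is the cone of
$F(\varphi)$, so there are exact sequences of cohomology objects
\[
\mathrm{h}^k(F(Y))\to\mathrm{h}^k(F(X))\to\mathrm{h}^k(F(C)).
\]
For $k<r$ both outer terms vanish.
\end{proof}

\section{The category of group valued functors}

In this section we prove Theorem C, and then show that the absolutely pure
functors form an abelian category.

\subsection{$n$-exact functors and faithful functors}
Let $F\colon\cM\to\cA$ be a functor to an abelian category. For a sequence of
morphisms $X\colon X^0\to\cdots\to X^{n+1}$ in $\cM$, consider the conditions
\begin{align}
&0\to F(X^0)\to\cdots\to F(X^{n+1})\quad\text{is exact},\tag{L}\\
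&F(X^0)\to\cdots\to F(X^{n+1})\to0\quad\text{is exact}.\tag{R}
\end{align}
The functor $F$ is \emph{$n$-exact} if every $n$-exact sequence satisfies both.

\begin{theorem}\label{thm:C}
Let $F$ and $X$ be as above.
\begin{itemize}
\item[(i)] Suppose that $F$ is $n$-exact. If $X$ is left $n$-exact then
\textup{(L)} holds, and if $X$ is right $n$-exact then \textup{(R)} holds.
\item[(ii)] Suppose that $F$ is faithful. If \textup{(L)} holds then $X$ is left
$n$-exact, and if \textup{(R)} holds then $X$ is right $n$-exact.
\end{itemize}
\end{theorem}

\begin{proof}
It suffices to treat (L), since the statements about (R) are the statements
about (L) for $F^{\op}\colon\cM^{\op}\to\cA^{\op}$.

(i) By Lemma \ref{lem:formal}(iii), $X$ is formally exact in degrees $\leq n$.
Apply Proposition \ref{prop:key} to $F$, with $r=n+1$.

(ii) By faithfulness $X$ is a complex, and by Lemma \ref{lem:formal}(i),(ii) it
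is formally exact in degrees $\leq n$. Apply Proposition \ref{prop:key}, with
$r=n+1$, to the functors $\cM(A,-)$. They satisfy its hypothesis by the
definition of an $n$-exact sequence.
\end{proof}

\subsection{Mono functors}\label{sub:mono}
From now on $\cM$ is small. Then $\Fun$ is a Grothendieck category, that is, a
cocomplete abelian category with a generator and exact filtered colimits. Its
limits and colimits are computed pointwise. Like every Grothendieck category, it
has injective envelopes. We use the following classical theorem, in which
$\mathcal L$ is a model for the Gabriel quotient of $\cB$ by a hereditary
torsion class.

\begin{theorem}[{\cite[Section 7.2 and Theorem 7.31]{Fr}}]\label{thm:Freyd}
Let $\cB$ be a Grothendieck category and $\mathbb M$ a full subcategory closed
under subobjects, products and essential extensions. Let $\mathcal L$ be the
full subcategory of those $L\in\mathbb M$ such that $N/L\in\mathbb M$ for every
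monomorphism $L\to N$ with $N\in\mathbb M$. Then $\mathcal L$ is abelian.
\end{theorem}

We check the hypothesis as in \cite[7.12]{Fr} and \cite[Lemma 3.6]{EN1}.

\begin{proposition}\label{prop:abelian}
The category $\LL$ is abelian.
\end{proposition}

\begin{proof}
Subfunctors and products of mono functors are mono. Let $M\subseteq E$ be an
essential extension with $M$ mono, let $m\colon X\to Y$ be a monomorphism, and
let $0\neq x\in E(X)$. The subfunctor generated by $x$ meets $M$ nontrivially,
so $0\neq E(f)x\in M(Z)$ for some $f\colon X\to Z$. With $m'f=gm$ as in Lemma
\ref{lem:square}, we have $E(g)E(m)x=M(m')(E(f)x)\neq0$. Hence $E(m)x\neq0$.
Thus $E$ is mono, and Theorem \ref{thm:Freyd} applies.
\end{proof}

\section{Representation of $n$-abelian categories}

We now prove Theorems A and B. Only the ``if'' part of the first is used in the
second.

\begin{theorem}[{\cite[Theorem 4.2]{EN1}}]\label{thm:A}
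A mono functor $M$ is absolutely pure if and only if
$0\to M(X^0)\to M(X^1)\to M(X^2)$ is exact for every left $n$-exact sequence
$X$.
\end{theorem}

\begin{proof}
Assume the exactness condition, and let $M\subseteq N$ with $N$ mono. Extend a
given monomorphism $d^0\colon X^0\to X^1$ to an $n$-exact sequence $X$. Let
$x\in N(X^0)$ satisfy $N(d^0)x\in M(X^1)$. This element is killed by $M(d^1)$,
so it equals $M(d^0)x'$ for some $x'\in M(X^0)$. As $N(d^0)$ is injective,
$x=x'$. Hence $N/M$ is mono.

Conversely, let $M$ be absolutely pure, with injective envelope $E$ in $\Fun$.
By the proof of Proposition \ref{prop:abelian}, $E$ is mono, and therefore so is
$E/M$. For an $n$-exact sequence $Y$, the sequence
\begin{equation}\label{eq:yoneda}
0\to H^{Y^{n+1}}\to\cdots\to H^{Y^1}\to H^{Y^0}
\end{equation}
is exact in $\Fun$ by definition. Applying $\Hom(-,E)$ gives an exact sequence
$E(Y^0)\to\cdots\to E(Y^{n+1})\to0$, whose first map is injective. So $E$ is
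$n$-exact. Now let $X$ be left $n$-exact and $x\in\Ker M(d^1)$. By Theorem
\ref{thm:C}(i), $x=E(d^0)x'$ for some $x'\in E(X^0)$, and $x'\in M(X^0)$ because
$E/M$ is mono. Finally, $M(d^0)$ is injective because $M$ is mono.
\end{proof}

\begin{theorem}[{\cite[Proposition 3.2, Theorems 4.3 and 4.5]{EN1}}]
\label{thm:B}
The assignment $A\mapsto H^A=\cM(A,-)$ is a fully faithful contravariant functor
$H\colon\cM\to\LL$. A sequence $X^0\to\cdots\to X^{n+1}$ in $\cM$ is
\begin{itemize}
\item[(i)] right $n$-exact if and only if
$0\to H^{X^{n+1}}\to\cdots\to H^{X^0}$ is exact in $\LL$;
\item[(ii)] left $n$-exact if and only if
$H^{X^{n+1}}\to\cdots\to H^{X^0}\to0$ is exact in $\LL$;
\item[(iii)] $n$-exact if and only if
$0\to H^{X^{n+1}}\to\cdots\to H^{X^0}\to0$ is exact in $\LL$.
\end{itemize}
\end{theorem}

\begin{proof}
Each $H^A$ is mono and satisfies the condition of Theorem \ref{thm:A}, so it
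lies in $\LL$. By Yoneda's lemma $H$ is fully faithful.

Let $Y$ be $n$-exact. The sequence \eqref{eq:yoneda} is exact in $\Fun$. The
inclusion of $\LL$ in $\Fun$ is faithful, so by Lemma \ref{lem:formal}(i),(ii)
the sequence is exact in $\LL$ too. Its last morphism $H^{d^0}$ is an
epimorphism in $\LL$, because $\Hom(H^{d^0},L)\cong L(d^0)$ is injective for
every mono functor $L$. Hence $H$, regarded as a covariant functor
$\cM\to\LL^{\op}$, is faithful and $n$-exact. Theorem \ref{thm:C} gives (i) and
(ii), and these give (iii).
\end{proof}

\section{Applications}

Theorem \ref{thm:B} concerns sequences with $n+2$ terms. Formal exactness also
describes, inside $\cM$, which complexes of any other length become exact in
$\LL$.

\begin{corollary}
Let $F\colon\cM\to\cA$ be a faithful $n$-exact functor to an abelian category. A
complex $X\xrightarrow{f}Y\xrightarrow{g}Z$ in $\cM$ is formally exact at $Y$ if
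and only if $F(X)\to F(Y)\to F(Z)$ is exact.
\end{corollary}

\begin{proof}
The ``if'' part follows from Lemma \ref{lem:formal}. For the converse, let
$a\colon A\to Y$ be the last morphism of an $n$-kernel of $g$, and
$b\colon Y\to B$ the first morphism of an $n$-cokernel of $f$. Then $ba=0$, and
Theorem \ref{thm:C}(i) gives
\[
\Ker F(g)=\Imm F(a)\subseteq\Ker F(b)=\Imm F(f).\qedhere
\]
\end{proof}

As in the case $n=1$, the ambient category can be replaced by a module category.

\begin{corollary}
There are a ring $R$ and a fully faithful covariant functor from $\cM$ to the
category of $R$-modules which preserves and reflects left and right $n$-exact
sequences.
\end{corollary}

\begin{proof}
Starting from the image of $H$, adjoin finite direct sums, kernels and cokernels
in $\LL^{\op}$ countably many times. This yields a small full abelian
subcategory $\cA$ whose inclusion is exact. By the Freyd--Mitchell theorem
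\cite[Theorem 7.34]{Fr}, there is an exact fully faithful functor from $\cA$ to
the category of modules over some ring $R$. Its composite with $H$ is fully
faithful and $n$-exact, so Theorem \ref{thm:C} applies.
\end{proof}

\end{document}
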